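\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Fuzzy Conventions for Each Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pęski showed that, in a binary coordination game with random thresholds, each fine network has an equilibrium whose average action is close to the RU-dominant outcome. We show that this outcome describes the neighborhood of each given agent, except with probability at most $Cwe^{-c/d}$. Here $d$ is the largest relative weight of one neighbor and $w$ is the largest ratio of degrees. For small deviations we find the exact exponent, and the complete graph is the worst case. A bound on degree inequality preserves the prediction for all threshold distributions if and only if $d\log w\to0$. With logit or probit shocks, no such bound is needed and the network may be directed.
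\end{abstract}

\maketitle

\section{Introduction}

People who like to act as their neighbors do, but who differ in their tastes, settle on conventions that only part of the population follows. There are typically many such conventions, and the network determines which of them are equilibria. An analyst who does not know the network needs a prediction that is valid on all networks.

\citet{peski2021} found such a prediction. In his model, an agent takes the high action if the fraction of her neighbors who take it exceeds her i.i.d.\ threshold. The threshold distribution $P$ determines a \emph{random utility-dominant}, or RU-dominant, outcome $x^*$, which generalizes the risk dominance of \citet{hs}. His Theorem 4 concerns fine networks, that is, networks in which the largest relative weight $d$ of a single neighbor is small. It says that, with high probability, some equilibrium has a degree-weighted average action close to $x^*$. The same holds for the unweighted average under a fixed bound on the ratio $w$ of the largest to the smallest degree. His Theorem 3 shows that $x^*$ can be the only equilibrium average on a lattice. The published version, \citet{peski2025}, states these results for \emph{fuzzy conventions}: almost all agents act as if a fraction $x^*$ of their neighbors took the high action. (Theorem numbers below refer to the 2021 version.)

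These are statements about a population. They allow particular network positions to be systematically far from $x^*$, and they do not identify how fine or how equal the network must be. We resolve both issues. The first three results strengthen Pęski's Theorem 4.
\begin{itemize}
\item Theorem \ref{thm:main} shows that there is an equilibrium in which the neighborhood of \emph{each given agent} is close to $x^*$, except with probability $Cwe^{-c/d}$. The constants depend neither on the size nor on the shape of the network. For the degree-weighted average, the factor $w$ disappears.
\item Theorem \ref{thm:exponent} computes the exact worst-case exponent for all sufficiently small deviations, under a smoothness condition at $x^*$. It is attained by complete graphs.
\item Theorem \ref{thm:root} shows that the expected error is $O(\sqrt d)$ when $x^*$ is strongly stable. This order is optimal.
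\end{itemize}
It is natural to ask whether the restriction on $w$ can be removed altogether. The answer depends on $P$.
\begin{itemize}
\item Theorem \ref{thm:counter} constructs networks with $w\le e^{C/d}$ on which, in every equilibrium, almost all agents face neighborhoods far from $x^*$. As a corollary, $d\log w\to0$ is exactly the condition under which the prediction holds for all $P$.
\item Theorem \ref{thm:symmetric} shows that, for a class of distributions that includes logit and probit, the prediction holds for each agent on every fine network, directed or not.
\end{itemize}

We use the best response dynamics of \citet{peski2021}. Like his proof, ours descends from the argument of \citet{morris} that a risk-dominated action cannot spread. We replace Pęski's capacity calculation with a rule that divides each link between its two ends. Such divisions are familiar from graph orientations \citep{hakimi}, reduced-form auctions \citep{border}, and global games on networks \citep{lzz}. Here the rule depends only on the two thresholds, which yields an inequality that holds for each realization and can be localized around one agent. The network in Theorem \ref{thm:counter} amplifies a small probability in the manner of \citet{valiant}. Theorem \ref{thm:symmetric} rests on a bound of \citet{frankl} for intersecting families.

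Section \ref{sec:model} describes the model. Sections \ref{sec:main}--\ref{sec:symmetric} state the theorems and explain their proofs. Section \ref{sec:discussion} gives a further consequence and says what remains open. The proofs are in the appendices.

\section{Model}\label{sec:model}

\subsection{Coordination game in a network}

We use the model of \citet{peski2021} in threshold form. A network on agents $1,\dots,N$ has weights $g_{ij}=g_{ji}\ge0$, with $g_{ii}=0$ and degrees $g_i=\sum_jg_{ij}>0$. Put
\[
W_{ij}=\frac{g_{ij}}{g_i},\qquad \pi_i=\frac{g_i}{\sum_jg_j},\qquad d(g)=\max_{i,j}W_{ij},\qquad w(g)=\frac{\max_ig_i}{\min_ig_i}.
\]
A \emph{directed} network is defined in the same way without the symmetry of $g$. Networks are undirected unless we say otherwise.

The thresholds $\tau_i\in\mathbb R$ are i.i.d.\ with distribution function $P$, and they are publicly known. In a profile $a\in[0,1]^N$, agent $i$ faces the neighborhood average $\beta_i^a=\sum_jW_{ij}a_j$. The profile is an \emph{equilibrium} if $a_i=1$ whenever $\tau_i<\beta_i^a$ and $a_i=0$ whenever $\tau_i>\beta_i^a$. Let $\Av(a)=\sum_i\pi_ia_i$. By symmetry of $g$, $\Av(a)=\Av(\beta^a)$. The random set of values of $\Av(a)$ over all equilibria is $\Eq(g)$. The \emph{unweighted average} is $\frac1N\sum_ia_i$.

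For continuous $P$, we write $x_{\min}$ and $x_{\max}$ for its smallest and largest fixed points in $[0,1]$.

\subsection{RU-dominant outcome}

Let $P^{-1}(y)=\inf\{x\in[0,1]:P(x)\ge y\}$, with $\inf\emptyset=1$. An outcome $x^*\in[0,1]$ is \emph{strictly RU-dominant} if it is the unique maximizer of
\[
\Psi(x)=\int_0^x\bigl(y-P^{-1}(y)\bigr)dy .
\]
By Lemma \ref{lem:phi}, it is equivalent that $x^*$ uniquely maximizes
\[
\Phi(x)=\int_0^x\bigl(P(t)-t\bigr)dt,
\]
and then $P(x^*)=x^*$ and $P$ has no atom at $x^*$. The outcome is \emph{strongly stable} if there is $\gamma\in(0,1)$ such that $|P(z)-x^*|\le\gamma|z-x^*|$ for all $z\in[0,1]$ near $x^*$.

\subsection{Best response dynamics}

Start from the fuzzy convention $a_i^0=\one\{\tau_i\le x^*\}$. In the \emph{upward} dynamics, agents who play $0$ and have $\tau_i\le\beta_i^a$ switch to $1$, one at a time, until none is left. The final profile $a^U$ is the smallest pure profile above $a^0$ that has no such agent. In particular, $a^U$ weakly decreases when a threshold is raised. In the \emph{downward} dynamics, agents who play $1$ and have $\tau_i\ge\beta_i^a$ switch to $0$. Call the final profile $a^L$. Write $\beta^U,\beta^L$ for the corresponding neighborhood averages.

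The monotone map $a\mapsto(\one\{\tau_i\le\beta_i^a\})_i$ sends the pure profiles between $a^L$ and $a^U$ to profiles of the same kind. Hence \emph{there is always an equilibrium between $a^L$ and $a^U$}. Define
\[
\Delta_i=\max\bigl\{|\beta_i^a-x^*|:a^L\le a\le a^U\bigr\}=\max\bigl(\beta_i^U-x^*,\;x^*-\beta_i^L\bigr).
\]
A bound on $\Delta_i$ applies to every equilibrium in this range.

\section{RU-dominant equilibrium for each agent}\label{sec:main}

Our main result holds on all networks and needs no regularity of $P$.

\begin{thm}\label{thm:main}
Let $x^*$ be strictly RU-dominant and let $\eta>0$. There are $c,C>0$, depending only on $P$ and $\eta$, such that every network $g$ satisfies
\begin{align}
\Prob(\Delta_i>\eta)&\le C\,w(g)\,e^{-c/d(g)}\quad\text{for each agent }i,\label{eq:each}\\
\sum_i\pi_i\Prob(\Delta_i>\eta)&\le C\,e^{-c/d(g)}.\label{eq:avg}
\end{align}
\end{thm}

Since $\dist(x^*,\Eq(g))\le\sum_i\pi_i\Delta_i$, inequality \eqref{eq:avg} and Markov's inequality give
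\[
\Prob\bigl(\dist(x^*,\Eq(g))>2\eta\bigr)\le (C/\eta)\,e^{-c/d(g)}.
\]
This is Pęski's Theorem 4 with an exponential rate.

Inequality \eqref{eq:each} does not follow from any population average, even when all degrees are equal, because $N$ is unrestricted. It also controls actions. In an equilibrium $a$ between $a^L$ and $a^U$,
\begin{equation}\label{eq:actions}
a_i\ne a_i^0\quad\Longrightarrow\quad\Delta_i>\eta\ \text{ or }\ |\tau_i-x^*|\le\eta .
\end{equation}
Thus, when $d\to0$ and $d\log w\to0$, each agent follows the fuzzy convention with probability tending to one, uniformly over positions in the network.

\subsection{Proof intuition}

Suppose first that everybody has the same threshold $\alpha>\frac12$ and that almost everybody starts at $0$. An agent who switches needs a fraction $\alpha$ of her links to lead to agents who switched earlier. A link between two switchers helps only the later one. If we allot half of each link to each end, every switcher uses more than her allotment. So the switching cannot sustain itself.

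With random thresholds, equal division fails, since some thresholds are low. Instead, an agent with (rounded) threshold $s$ receives a share $\theta(s,t)$ of a link to an agent with threshold $t$. We want the expected allotment of each agent to be less than her threshold. Finding $\theta$ is a transportation problem, and RU-dominance supplies its feasibility condition.

Call an agent a \emph{defect} if her realized allotment is well above its mean. The allotment is an average of independent variables, so this has probability $O(e^{-c/d})$. Every switcher who is not a defect overdraws her allotment. Therefore the total degree of the switchers is at most a constant times that of the defects, which gives \eqref{eq:avg}.

For \eqref{eq:each}, we apply the same count to subsets. A set of switchers with few defects must have many links to other switchers. Hence, if agent $i$ switches, either there is a defect close to her or the set of switchers expands geometrically around her. The network is finite, so the expansion must end at some scale, and ending it requires many defects. We compare scales that are of order $1/d$ steps apart. The growth between them is $e^{c/d}$, which outweighs both the number of candidate sets and the degree inequality.

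\section{Sharp rates}

Let $\KL(z\|p)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}$, and put
\[
I(z)=\KL\bigl(z\|P(z)\bigr),\qquad J(\eta)=\min\bigl(I(x^*-\eta),I(x^*+\eta)\bigr).
\]

\begin{thm}\label{thm:exponent}
Let $x^*\in(0,1)$ be strictly RU-dominant, and let $P$ be continuously differentiable near $x^*$ with $P'(x^*)<1$. There are $c,\eta_0>0$ such that, for each $\eta\in(0,\eta_0)$, as $d\to0$,
\begin{align*}
\sup_{g:\,d(g)\le d}\Prob\bigl(\dist(x^*,\Eq(g))>\eta\bigr)&=e^{-(J(\eta)+o(1))/d},\\
\sup_{g:\,d(g)\le d,\ w(g)\le e^{c/d}}\ \max_i\Prob(\Delta_i>\eta)&=e^{-(J(\eta)+o(1))/d}.
\end{align*}
Complete graphs attain both exponents.
\end{thm}

On a complete graph, the only source of error is that the sample of thresholds is atypical. The theorem says that no other network is worse on the exponential scale, however much contagion it permits. The next result describes the typical error.

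\begin{thm}\label{thm:root}
Let $x^*$ be strictly RU-dominant and strongly stable. There are $c,C>0$ such that every network satisfies
\[
\E\dist(x^*,\Eq(g))\le C\sqrt{d(g)}.
\]
If $w(g)\le e^{c/d(g)}$, then $\E\Delta_i\le C\sqrt{d(g)}$ and $\Prob(a_i^L\ne a_i^U)\le C\sqrt{d(g)}$ for each $i$. If $0<x^*<1$, then $\E\dist(x^*,\Eq(g))\ge c\sqrt{d(g)}$ on all large complete graphs.
\end{thm}

\subsection{Proof intuition}

Theorem \ref{thm:main} confines neighborhood averages to an interval around $x^*$ on which $P$ is a contraction. Within that interval, an agent faces an average near $z>x^*$ only if her neighbors' thresholds are atypical, which has probability about $e^{-I(z)/d}$, or if some of her neighbors face still higher averages. A bounded number of such steps leads out of the interval, and these steps cost only a constant factor.

\section{Degree inequality}

A network with very unequal degrees can broadcast a rare local event to most of the population.

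\begin{thm}\label{thm:counter}
Let $P$ be continuous, with $P(0)>0$ and $x_{\min}<x_{\max}$. Suppose that $P(z)>z$ whenever $\frac12(x_{\min}+x_{\max})\le z<x_{\max}$. For each $\eta>0$ there are $C$ and, for all large $n$, networks $g^n$ with $d(g^n)=1/n$ and $w(g^n)\le e^{Cn}$ such that, with probability tending to one, every equilibrium on $g^n$ has unweighted average at least $x_{\max}-\eta$.
\end{thm}

The hypothesis is compatible with $x^*=x_{\min}$.

\begin{example}\label{ex:counter}
Let $P$ be a continuous distribution function that, on $[0,1]$, linearly interpolates the points
\[
(0,.1),\quad(.47,.1),\quad(.48,.7),\quad(.67,.7),\quad(.68,.9),\quad(1,.9).
\]
Its fixed points are $.1$, $.9$, and a local minimizer of $\Phi$ between them. Since $\Phi(.9)-\Phi(.1)=.38-.40<0$, we have $x^*=.1$. Also, $P(z)>z$ on $[.48,.9)$. On the networks of Theorem \ref{thm:counter}, with high probability, some equilibrium has degree-weighted average near $.1$, while all equilibria have unweighted average above $.8$.
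\end{example}

Theorem \ref{thm:main} and the construction behind Theorem \ref{thm:counter} identify exactly how much inequality the prediction tolerates.

\begin{cor}\label{cor:iff}
For a function $\omega:(0,1]\to[1,\infty)$, the following are equivalent.
\begin{enumerate}
\item $d\log\omega(d)\to0$ as $d\to0$.
\item For each $P$ with a strictly RU-dominant outcome $x^*$, each $\eta>0$, and all sufficiently small $d$, every network with $d(g)\le d$ and $w(g)\le\omega(d)$ has, with probability at least $1-\eta$, an equilibrium whose unweighted average is within $\eta$ of $x^*$.
\end{enumerate}
\end{cor}

\subsection{Proof intuition}

Arrange groups of $n$ agents in a binary tree, with link weights that decrease geometrically toward the root. Each group then listens almost only to its children. If one child is near $x_{\max}$ and the other is at least near $x_{\min}$, the input is about the midpoint or higher, and a few rounds of best responses raise it to $x_{\max}$. So one high leaf makes the root high. A tree of height $O(n)$ has enough leaves for one of them to consist entirely of agents for whom $1$ is dominant. Finally, a large crowd of low-degree agents listens to the root.

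\section{Symmetric shocks}\label{sec:symmetric}

For the most common specifications, neither a bound on $w$ nor symmetry of the network is needed.

\begin{thm}\label{thm:symmetric}
Let $P$ be continuous, with exactly one fixed point in $[0,\frac12]$, and suppose that
\begin{equation}\label{eq:sym}
P(x)+P(1-x)<1\quad\text{for each }x\in[0,1].
\end{equation}
Then this fixed point is the strictly RU-dominant outcome $x^*$. For each $\eta>0$ there are $c,C>0$ such that, on every network, directed or not, the smallest equilibrium $a$ satisfies
\[
\Prob\bigl(|\beta_i^a-x^*|>\eta\bigr)\le Ce^{-c/d(g)}\quad\text{for each agent }i.
\]
\end{thm}

\begin{example}
With additive payoff shocks, $P(x)=G(x-\alpha)$, where $\alpha$ is the threshold of the deterministic game. Let $G$ have a positive, symmetric, unimodal density, as in the logit and probit models of any variance. If $\alpha>\frac12$, then
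\[
P(x)+P(1-x)=1+G(x-\alpha)-G(x+\alpha-1)<1.
\]
Moreover, $P$ is convex on $[0,\frac12]$ and $P(\frac12)<\frac12$, so it has exactly one fixed point there. If $\alpha<\frac12$, the theorem applies after the actions are relabeled.
\end{example}

\subsection{Proof intuition}

Condition \eqref{eq:sym} lets us pair low and high thresholds so that the low one is drawn with probability $p<\frac12$. Compare two realizations. Unless both give the low threshold to more than about $\eps/d$ agents, for a constant $\eps>0$, the two neighborhood averages of each agent sum to at most $1+\eps$. Hence any two realizations in which agent $i$ faces an average above $\frac12(1+\eps)$ have many low agents in common. A family of sets with this property has exponentially small probability.

\section{Discussion}\label{sec:discussion}

\subsection{Upper bound on the equilibrium set}

Pęski's Theorem 2 confines $\Eq(g)$ to a neighborhood of $[x_{\min},x_{\max}]$, assuming strong stability of the endpoints and bounded $w$. He leaves its extension to the unweighted average open. For continuous $P$, one of our lemmas gives that extension without either assumption.

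\begin{cor}\label{cor:upper}
Let $P$ be continuous and $\eta>0$. There are $c,C>0$ such that, on every network, directed or not, each of the following events has probability at most $Ce^{-c/d(g)}$:
\begin{enumerate}
\item for a given agent $i$, some equilibrium has $\beta_i^a\notin[x_{\min}-\eta,x_{\max}+\eta]$;
\item some equilibrium has unweighted average outside this interval.
\end{enumerate}
\end{cor}

\subsection{Open questions}

Theorems \ref{thm:counter} and \ref{thm:symmetric} do not cover all distributions, and we do not know exactly which $P$ require no bound on $w$. Theorem \ref{thm:exponent} concerns small $\eta$. For larger $\eta$, Theorem \ref{thm:main} gives a positive exponent, but we have not determined its best value.

\appendix

\section{Preliminaries}

We say that a sum $\sum_jW_{ij}X_j$ is a \emph{neighborhood sum} if the $X_j$ are independent, take values in $[0,1]$, and have a common mean $p$. For such a sum and $z\in[p,1]$,
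\begin{equation}\label{eq:chernoff}
\Prob\Bigl(\sum_jW_{ij}X_j\ge z\Bigr)\le e^{-\KL(z\|p)/d(g)}\le e^{-2(z-p)^2/d(g)}.
\end{equation}
This is Chernoff's bound: with $d=d(g)$, Jensen's inequality gives $\E e^{\lambda W_{ij}X_j/d}\le(1-p+pe^\lambda)^{W_{ij}/d}$, and one optimizes over $\lambda\ge0$.

For a vector $v$, the symbol $\|v\|$ denotes either $\max_i|v_i|$ or $\sum_i\pi_i|v_i|$. In both cases $\|Wv\|\le\|v\|$ and the all-ones vector has norm one. For directed networks we use only the maximum norm.

\begin{lem}\label{lem:phi}
The functions $\Phi$ and $\Psi$ have the same maximizers on $[0,1]$. Each maximizer $h$ satisfies $P(h-)=P(h)=h$.
\end{lem}

\begin{proof}
Young's inequality states that $\int_0^xP^{-1}+\int_0^hP\ge xh$, with equality when $x=P(h)$. Hence $\Phi\ge\Psi$ and
\[
\Psi(P(h))=\Phi(h)+\tfrac12(P(h)-h)^2.
\]
So the maxima agree, a maximizer of $\Psi$ maximizes $\Phi$, and a maximizer $h$ of $\Phi$ satisfies $P(h)=h$ and maximizes $\Psi$. If $h>0$, the left derivative $P(h-)-h$ of $\Phi$ is nonnegative. If $h=0$, then $P(h-)\le P(0)=0$.
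\end{proof}

\emph{Reflection} means replacing $a_i$ by $1-a_i$ and $\tau_i$ by $1-\tau_i$. It turns $\Phi(x)$ into $\Phi(1-x)-\Phi(1)$ and $x^*$ into $1-x^*$. Since there is no atom at $x^*$, it exchanges the upward and downward dynamics almost surely. We therefore usually treat only deviations above $x^*$.

\begin{lem}\label{lem:descent}
Let $0\le y<z\le1$, let $k\ge1$ be an integer, and put $u=(z-y)/k$. Suppose that $P(t)\le t-2u$ on $[y,z]$, and let $I_k=\inf_{t\in[y,z]}\KL(t-2u\|P(t))$. On a network, directed or not, let $a$ be a random profile with $a_j\le\one\{\tau_j\le\max(y,\beta_j^a)\}$ for all $j$. Then $F(t)=\|(\Prob(\beta_i^a>t))_i\|$ satisfies
\[
F(y)\le u^{-k}\bigl(ke^{-I_k/d(g)}+F(z)\bigr).
\]
\end{lem}

\begin{proof}
For $t\in[y,z]$ we have $a_j\le\one\{\tau_j\le t\}+\one\{\beta_j^a>t\}$. So $\beta_i^a>t-u$ implies
\[
\sum_jW_{ij}\one\{\tau_j\le t\}\ge t-2u\quad\text{or}\quad\sum_jW_{ij}\one\{\beta_j^a>t\}\ge u.
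\]
By \eqref{eq:chernoff} and Markov's inequality, $F(t-u)\le e^{-I_k/d(g)}+F(t)/u$. Apply this for $t=z,z-u,\dots,y+u$.
\end{proof}

The lemma applies to any equilibrium, and to $a^U$ when $y\ge x^*$. If $P$ is continuous and $P(t)<t$ on $[y,z]$, then its hypothesis holds with $I_k>0$ for all large $k$.

\begin{proof}[Proof of Corollary \ref{cor:upper}]
Let $a$ be the largest equilibrium and $y=x_{\max}+\eta/3$. We may assume $y<1$. Then $P(t)<t$ on $[y,1]$ and $F(1)=0$, so Lemma \ref{lem:descent} gives $\Prob(\beta_i^a>y)\le Ce^{-c/d(g)}$ for each $i$. Next,
\[
\frac1N\sum_ia_i\le\frac1N\sum_i\one\{\tau_i\le y\}+\frac1N\sum_i\one\{\beta_i^a>y\}.
\]
The first term has mean $P(y)<y$, and $N\ge1/d(g)$. Bound its deviations of size $\eta/3$ by Hoeffding's inequality, and those of the second term by Markov's inequality. Reflection handles the smallest equilibrium.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

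Write $n=1/d(g)$ and $w=w(g)$. Rescale the weights so that $1\le g_j\le w$. Let $\ip{f}{h}=\sum_jg_jf_jh_j$ and $g(A)=\sum_{j\in A}g_j$. We first construct the sharing rule and derive a deterministic expansion inequality. We then bound the number of defects and run an induction over scales.

\subsection{Sharing rule}

Let $\tau$ have distribution $P$, and let $\bar\tau=\min(\max(\tau,0),1)$. For $\eps\in(0,1)$, define the \emph{type}
\[
\sigma=\eps\lfloor\bar\tau/\eps\rfloor-2\eps .
\]
We keep only the types that have positive probability. Their number $\nu$ is finite.

\begin{lem}\label{lem:sharing}
For each $\eta>0$ there are $\eps\in(0,1)$ and $q\in[x^*,x^*+\eta/3]$ with the following properties. Call a type \emph{low} if it is at most $q$, and \emph{high} otherwise.
\begin{enumerate}
\item $\Prob(\sigma\text{ is low})=q$. If $\tau\le x^*$, then $\sigma$ is low. If $\sigma$ is high, then $\tau\ge\sigma+2\eps$.
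\item There are numbers $\theta(s,t)\in[0,1]$, for high $s$ and all $t$, such that $\theta(s,t)=1$ for low $t$, $\theta(s,t)+\theta(t,s)=1$ for high $t$, and $\E\theta(s,\sigma)\le s$.
\end{enumerate}
\end{lem}

\begin{proof}
On $[0,1]$ we have $\Phi(h)=\E(h-\bar\tau)_+-h^2/2$. Let $q$ maximize
\[
\Phi_\eps(h)=\E(h-\sigma)_+-h^2/2
\]
over $[0,1]$. The difference $\Phi_\eps-\Phi$ is nondecreasing, with values in $[0,3\eps]$. Hence $q\ge x^*$ and $\Phi(q)\ge\Phi(x^*)-3\eps$. Since $x^*$ is the unique maximizer of the continuous function $\Phi$, we get $q\le x^*+\eta/3$ for small $\eps$. The last two claims in (1) follow from $\sigma\le\bar\tau-2\eps$ and $q\ge x^*\ge0$.

For any event $Z$ of probability $m$,
\begin{equation}\label{eq:event}
\Phi_\eps(q)\ge\Phi_\eps(m)\ge m^2/2-\E[\sigma;Z].
\end{equation}
For $Z=\{\sigma\le q\}$, direct calculation gives $\Phi_\eps(q)=m^2/2-\E[\sigma;Z]-(q-m)^2/2$. Thus $m=q$, and \eqref{eq:event} is an equality for this event.

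Let $p_s=\Prob(\sigma=s)$, and let $A$ be a set of high types. Apply \eqref{eq:event} to $\{\sigma\le q\}\cup\{\sigma\in A\}$ and subtract the equality just obtained:
\begin{equation}\label{eq:hall}
\frac12\Bigl(\sum_{s\in A}p_s\Bigr)^2\le\sum_{s\in A}p_s(s-q).
\end{equation}

Consider the following transportation problem. Each pair $\{s,t\}$ of distinct high types has supply $p_sp_t$, and each high singleton $\{s\}$ has supply $p_s^2/2$. A pair or singleton can ship only to its own elements. Type $s$ has capacity $p_s(s-q)$. By the supply--demand theorem \citep{gale}, all supply can be shipped if each collection of sources has total supply at most the total capacity of the types it can reach. This follows from \eqref{eq:hall}.

Let $\theta(s,t)$ be the fraction of the supply of $\{s,t\}$ shipped to $s$, and let $\theta(s,s)=\frac12$. Then $\sum_{t\text{ high}}p_t\theta(s,t)\le s-q$. The low types add $q$ to $\E\theta(s,\sigma)$.
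\end{proof}

\subsection{Expansion}

Let $\sigma_j$ be the type of agent $j$. Let $S$ be the set of agents of high type who play $1$ in $a^U$. For each high type $s$, put
\[
\xi_k^s=\theta(s,\sigma_k)-\E\theta(s,\sigma),\qquad D^s=\{j:(W\xi^s)_j>\eps\}.
\]
The set of \emph{defects} is $D=\bigcup_sD^s$. By \eqref{eq:chernoff},
\begin{equation}\label{eq:defect}
\Prob(j\in D)\le\nu e^{-2\eps^2n}.
\end{equation}

For $\varphi\in[0,1]^N$, define
\[
(T\varphi)_k=\sum_jW_{kj}\max(\varphi_j,\varphi_k).
\]
The map $T$ is monotone and preserves $[0,1]^N$. Also $\varphi\le T\varphi\le\varphi+W\varphi$, so $\ip{T\varphi}{\one}\le2\ip{\varphi}{\one}$.

\begin{lem}\label{lem:expand}
For each realization of the thresholds, each $\varphi\in[0,1]^N$, and each integer $L\ge0$,
\begin{equation}\label{eq:expand}
\ip{\varphi}{\one_S}\le(1+\eps)^{-L}\ip{T^L\varphi}{\one_S}+\frac2\eps\ip{T^L\varphi}{\one_D}.
\end{equation}
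Moreover, $g(S)\le\frac2\eps g(D)$.
\end{lem}

\begin{proof}
All members of $S$ play $0$ in $a^0$. Write $k\prec j$ if $k$ switches before $j$. When $j\in S$ switches, everybody who plays $1$ either has a low type or is an earlier member of $S$. Therefore
\[
\sigma_j+2\eps\le\tau_j\le\sum_{k\text{ low}}W_{jk}+\sum_{k\in S,\,k\prec j}W_{jk}.
\]
If $j\notin D$, then also
\[
\sum_{k\text{ low}}W_{jk}+\sum_{k\in S}W_{jk}\theta(\sigma_j,\sigma_k)\le\sum_kW_{jk}\theta(\sigma_j,\sigma_k)\le\sigma_j+\eps.
\]
For distinct $j,k\in S$, put $\chi_{jk}=\one\{k\prec j\}-\theta(\sigma_j,\sigma_k)$, and put $\chi_{jj}=0$. Then $\chi_{jk}=-\chi_{kj}$ and $|\chi_{jk}|\le1$. The two displays show that, for each $j\in S$,
\[
\sum_{k\in S}W_{jk}\chi_{jk}\ge\eps-2\cdot\one\{j\in D\};
\]
for $j\in D$ we use only that the left side is at least $-1$. Multiply by $g_j\varphi_j$ and sum over $j\in S$. Since $g$ is symmetric,
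\begin{align*}
\eps\ip{\varphi}{\one_S}-2\ip{\varphi}{\one_D}
&\le\frac12\sum_{j,k\in S}g_{jk}(\varphi_j-\varphi_k)\chi_{jk}\\
&\le\sum_{j,k\in S}g_{jk}(\varphi_j-\varphi_k)_+\le\ip{T\varphi-\varphi}{\one_S}.
\end{align*}
The choice $\varphi=\one$ gives the last claim. In general, we have shown that
\[
(1+\eps)\ip{\varphi}{\one_S}\le\ip{T\varphi}{\one_S}+2\ip{\varphi}{\one_D}.
\]
Iterate $L$ times, using $T^t\varphi\le T^L\varphi$ for $t\le L$ and $\sum_{t\ge1}(1+\eps)^{-t}=1/\eps$.
\end{proof}

\subsection{Large sets of defects}

We use the convex concentration inequality of Talagrand and Ledoux \citep[Theorem 6.10]{blm}. If $Y$ is a convex function of independent variables, each confined to an interval of length one, and $Y$ is $\ell$-Lipschitz in the Euclidean norm, then $\Prob(Y\ge\E Y+u)\le e^{-u^2/(2\ell^2)}$ for $u>0$.

\begin{lem}\label{lem:many}
If $f\in[0,1]^N$ and $t>0$ satisfy $\ip f\one e^{-\eps^2n/2}\le\eps^2t/(16\nu)$, then
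\[
\Prob\bigl(\ip f{\one_D}\ge t\bigr)\le\nu\exp\Bigl(-\frac{\eps^2t}{32\nu w}\Bigr).
\]
\end{lem}

\begin{proof}
Fix a high type $s$, and let
\[
Y=\Bigl(\sum_jg_jf_j\bigl((W\xi^s)_j-\eps/2\bigr)_+^2\Bigr)^{1/2}.
\]
This is a convex function of $\xi^s$. It is $\sqrt w$-Lipschitz, because
\[
\sum_jg_j(Wv)_j^2\le\sum_kg_kv_k^2\le w\sum_kv_k^2
\]
for every $v$. By \eqref{eq:chernoff}, $\E Y^2\le\ip f\one e^{-\eps^2n/2}$. Hence $\E Y\le u$, where $u=\frac\eps4\sqrt{t/\nu}$. If $\ip f{\one_{D^s}}\ge t/\nu$, then $Y\ge2u$, which has probability at most $e^{-u^2/(2w)}$. Sum over $s$.
\end{proof}

\subsection{A single agent}

\begin{lem}\label{lem:single}
There is $n_0$, depending only on $\eps$ and $\nu$, such that $\Prob(i\in S)\le e^{-\eps^2n}$ for each $i$ whenever $n\ge n_0$ and $w\le e^{\eps^3n/32}$.
\end{lem}

\begin{proof}
Set
\[
L=\lfloor\eps^2n/8\rfloor,\qquad K=2^L,\qquad\Gamma=\tfrac14(1+\eps)^L,\qquad\lambda=\frac{\eps^3}{128\nu w}.
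\]
Then $K\le e^{\eps^2n/8}$ and $\Gamma\ge\frac18e^{\eps^3n/16}$. For $n_0$ large enough,
\begin{equation}\label{eq:parameters}
\Gamma\ge8w,\quad\lambda(\Gamma-1)\ge n+2,\quad eK^2\le e^n,\quad64\nu K^2e^{-\eps^2n/2}\le\eps^3.
\end{equation}
For real $M\ge8w$, define
\[
Q(M)=\max_{A:\,g(A)\le KM}\Prob\bigl(g(A\cap S)\ge M\bigr),
\]
where $A$ ranges over deterministic sets of agents.

\emph{Step 1: from sets to functions.} We claim that, for deterministic $f\in[0,1]^N$,
\begin{equation}\label{eq:fractional}
\ip f\one\le KM/4\quad\Longrightarrow\quad\Prob\bigl(\ip f{\one_S}\ge2M\bigr)\le2Q(M).
\end{equation}
Draw a set $A$ by including each agent $j$ with probability $f_j$, independently of each other and of the thresholds. By Markov's inequality, $g(A)>KM$ with probability at most $\frac14$. Fix thresholds for which $\mu=\ip f{\one_S}\ge2M$. Then $g(A\cap S)$ has mean $\mu$ and variance at most $w\mu$. By Chebyshev's inequality, it is below $M$ with probability at most $4w/\mu\le\frac14$. Consequently,
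\[
\tfrac12\Prob\bigl(\ip f{\one_S}\ge2M\bigr)\le\Prob\bigl(g(A)\le KM,\ g(A\cap S)\ge M\bigr)\le Q(M).
\]

\emph{Step 2: recursion.} Fix $A$ with $g(A)\le KM$. If $g(A\cap S)\ge M$, there is $B\subseteq A\cap S$ with $M\le g(B)\le2M$. Apply \eqref{eq:expand} to $\one_B$, and use $T^L\one_B\le T^L\one_A$. It follows that
\[
\ip{T^L\one_A}{\one_D}\ge\eps M/4\qquad\text{or}\qquad\ip{T^L\one_B}{\one_S}\ge2\Gamma M.
\]
The first event does not involve $B$. Since $\ip{T^L\one_A}\one\le K^2M$, Lemma \ref{lem:many} and \eqref{eq:parameters} bound its probability by $\nu e^{-\lambda M}$.

For each fixed $B$ with $g(B)\le2M$, we have $\ip{T^L\one_B}\one\le2KM\le K\Gamma M/4$. By \eqref{eq:fractional}, the second event has probability at most $2Q(\Gamma M)$. Because degrees are at least one, $|A|\le KM$ and $|B|\le2M$. So the number of possible sets $B$ is at most
\[
K^{2M}\sum_{B\subseteq A}K^{-|B|}=K^{2M}(1+1/K)^{|A|}\le(eK^2)^M\le e^{nM}.
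\]
Therefore
\[
Q(M)\le\nu e^{-\lambda M}+2e^{nM}Q(\Gamma M).
\]
If $Q(\Gamma M)\le2\nu e^{-\lambda\Gamma M}$, this inequality and $\lambda(\Gamma-1)\ge n+2$ give $Q(M)\le2\nu e^{-\lambda M}$. Now $Q(\Gamma^kM)=0$ for large $k$, since the network is finite. Backward induction on $k$ yields
\[
Q(M)\le2\nu e^{-\lambda M}\quad\text{for all }M\ge8w.
\]

\emph{Step 3: agent $i$.} Let $f=T^L\one_{\{i\}}$, so that $\ip f\one\le Kg_i$. If $i\in S$, then \eqref{eq:expand} implies $\ip f{\one_D}\ge\eps g_i/4$ or $\ip f{\one_S}\ge2\Gamma g_i$. Bound the first event by Markov's inequality and \eqref{eq:defect}. Bound the second by \eqref{eq:fractional} with $M=\Gamma g_i\ge8w$. We obtain
\[
\Prob(i\in S)\le\frac4\eps K\nu e^{-2\eps^2n}+4\nu e^{-\lambda\Gamma}.
\]
Since $K\le e^{\eps^2n/8}$ and $\lambda\Gamma\ge n+2$, this is at most $e^{-\eps^2n}$ for $n_0$ large enough.
\end{proof}

\subsection{Conclusion of the proof}

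We have $\beta_i^U\le\sum_{k\text{ low}}W_{ik}+(W\one_S)_i$. The first term is a neighborhood sum with mean $q\le x^*+\eta/3$. By \eqref{eq:chernoff} and Markov's inequality,
\[
\Prob(\beta_i^U>x^*+\eta)\le e^{-2\eta^2n/9}+\frac3\eta\sum_kW_{ik}\Prob(k\in S).
\]
Lemma \ref{lem:expand} and \eqref{eq:defect} give $\sum_k\pi_k\Prob(k\in S)\le\frac2\eps\nu e^{-2\eps^2n}$. Together with reflection, this proves \eqref{eq:avg}.

Lemma \ref{lem:single} gives $\Prob(k\in S)\le C'we^{-\eps^3n/32}$ on every network, for a suitable $C'$: when its hypotheses fail, the right side is at least one. Together with reflection, this proves \eqref{eq:each}. \qed

\section{Proofs of Theorems \ref{thm:exponent} and \ref{thm:root}}

On the complete graph with $N$ agents, $d(g)=1/(N-1)$ and $|\beta_i^a-\Av(a)|\le1/N$. If $\hat P$ is the empirical distribution function of the thresholds, then
\begin{equation}\label{eq:complete}
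z\in\Eq(g)\quad\Longrightarrow\quad z\ge\hat P(z-2/N).
\end{equation}

\subsection{Proof of Theorem \ref{thm:exponent}}

As $z\to x^*$,
\begin{align*}
I'(z)&=\log\frac{z(1-P(z))}{(1-z)P(z)}-\frac{P'(z)(z-P(z))}{P(z)(1-P(z))}\\
&=(z-P(z))\,\frac{1-P'(x^*)+o(1)}{x^*(1-x^*)}.
\end{align*}
Choose $r>0$ so small that the following hold on $[x^*-r,x^*+r]\subset(0,1)$: $P$ is continuously differentiable with values in $(0,1)$; both $z-P(z)$ and $I'(z)$ have the sign of $z-x^*$; and $P(z)/z$ is strictly decreasing. We require the same of the reflected game.

\emph{Upper bounds.} Let $F(t)=\|(\Prob(\beta_i^U>t))_i\|$. Use the weighted norm for the first claim and the maximum norm for the second. Let $2c$ be the exponent from Theorem \ref{thm:main} with tolerance $r$. In both cases, $F(x^*+r)\le Ce^{-c/d}$ on the networks under consideration. Choose $\eta_0<r$ with $I(x^*\pm\eta_0)<c$.

For $y\in(x^*,x^*+\eta_0)$, apply Lemma \ref{lem:descent} with $z=x^*+r$. As $k\to\infty$, $I_k$ tends to $\min_{[y,z]}I=I(y)$. Hence, uniformly over these networks,
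\[
F(y)\le e^{-(I(y)-o(1))/d}.
\]
Taking $y=x^*+\eta$ and using reflection gives the upper bound in the second claim. For the first claim, take $y<x^*+\eta$. Since $\Av(a^U)\le y+\sum_i\pi_i\one\{\beta_i^U>y\}$,
\[
\Prob\bigl(\Av(a^U)>x^*+\eta\bigr)\le\frac{F(y)}{x^*+\eta-y}.
\]
Let $d\to0$ and then $y\uparrow x^*+\eta$, and use reflection.

\emph{Lower bounds.} Take the complete graph with $N=\lceil1/d\rceil+1$ agents, and fix $\eta<\eta'<y-x^*<r$. By Stirling's formula, the event that exactly $\lceil Ny\rceil$ thresholds are at most $y$ has probability $e^{-NI(y)-O(\log N)}$.

Conditionally on this event, $\hat P(z)$ converges in probability to $yP(z)/P(y)$, uniformly in $z\le y$, by the Glivenko--Cantelli theorem. As $P(z)/z$ is strictly decreasing, $yP(z)/P(y)-z$ is bounded away from zero and positive on $[x^*-\eta',x^*+\eta']$. By \eqref{eq:complete}, with conditional probability tending to one, this interval contains no point of $\Eq(g)$. Then $\dist(x^*,\Eq(g))>\eta$, and $\Delta_i\ge\eta'-1/N>\eta$ for each $i$.

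Letting $y\downarrow x^*+\eta$ gives the lower bound $e^{-(I(x^*+\eta)+o(1))/d}$ in both claims. Reflection gives the same bound with $I(x^*-\eta)$. \qed

\subsection{Proof of Theorem \ref{thm:root}}

Write $d=d(g)$. Choose $r>0$ so that $(P(z)-x^*)_+\le\gamma(z-x^*)_++\one\{z>x^*+r\}$ for all $z\in[0,1]$. Define
\[
m_j=\Prob(a_j^U>a_j^0),\qquad v_j=\E(\beta_j^U-x^*)_+,\qquad b_j=\Prob(\Delta_j>r).
\]
The variable $\beta_j^{a^0}$ has mean $x^*$ and variance at most $d/4$. Hence $v_j\le\sqrt d/2+(Wm)_j$.

We next use the leave-one-out device of \citet{peski2021}. Let $h_j$ be the value of $\beta_j^U$ when $\tau_j$ is replaced by $2$. It is independent of $\tau_j$, and $h_j\le\beta_j^U$. Agent $j$ switches only if $x^*<\tau_j\le h_j$, because the two dynamics coincide until she does. Therefore
\[
m_j\le\E(P(h_j)-x^*)_+\le\E(P(\beta_j^U)-x^*)_+\le\gamma v_j+b_j.
\]
In either norm, it follows that
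\[
\|m\|\le\frac{\gamma\sqrt d/2+\|b\|}{1-\gamma},\qquad\|v\|\le\frac{\sqrt d}2+\|m\|.
\]
By Theorem \ref{thm:main}, $\|b\|=O(\sqrt d)$ in the weighted norm. The same holds in the maximum norm if $w(g)\le e^{c/d}$ and $c$ is small. Reflection and $\dist(x^*,\Eq(g))\le\sum_i\pi_i\Delta_i$ complete the upper bounds.

For the lower bound, take the complete graph and $s=N^{-1/2}$. By \eqref{eq:complete}, if $\hat P(x^*-s-2/N)>x^*+s$, then $\dist(x^*,\Eq(g))\ge s$. Strong stability gives $P(x^*-s-2/N)=x^*-O(s)$. As $0<x^*<1$, the central limit theorem shows that the probability of this event stays bounded away from zero. \qed

\section{Proofs of Theorem \ref{thm:counter} and Corollary \ref{cor:iff}}

\subsection{Proof of Theorem \ref{thm:counter}}

Let $\bar x=\frac12(x_{\min}+x_{\max})$. Choose $\delta\in(0,\bar x)$ such that
\[
P(z)>z\text{ on }[\bar x-\delta,x_{\max}),\qquad P(x_{\max}-2\delta)-\delta\ge x_{\max}-\eta/2.
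\]
The iterates of $P$ converge to $x_{\min}$ from $0$ and to $x_{\max}$ from $\bar x-\delta$. By continuity, there are $k\ge1$ and $\rho\in(0,\delta)$ such that the nondecreasing map $R(z)=(P((1-\rho)z)-\rho)_+$ has a $k$th iterate with
\begin{equation}\label{eq:wire}
R^k(0)\ge x_{\min}-\delta,\qquad R^k(\bar x-\delta)\ge x_{\max}-\delta.
\end{equation}

\emph{The network.} A \emph{group} consists of $n$ agents. A \emph{wire} is a sequence of $k$ groups, each the parent of the previous one. Place a wire at each node of a complete binary tree of height
\[
H=\bigl\lceil\log_2\bigl(n/P(0)^n\bigr)\bigr\rceil.
\]
The first group of a non-leaf wire is the parent of the last groups of its two child wires. The first group of each leaf wire is the parent of one additional group, called a \emph{seed}. Seeds have level $0$, and a parent is one level above its children. The top group has level $\ell^*=k(H+1)$.

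Link each member of a group at level $\ell<\ell^*$ to each member of its parent with weight $\rho^\ell$. Let $N_0\le3kn2^H$ be the number of agents so far. Add a \emph{crowd} of $nN_0$ agents, each linked to each member of the top group with weight $\rho^{\ell^*}/N_0$.

Any link of an agent is one of at least $n$ of her links with the same weight, and a crowd member has exactly $n$ links. Hence $d(g)=1/n$. All degrees lie between $n\rho^{\ell^*}/N_0$ and $3n$. Thus
\begin{equation}\label{eq:wbound}
\log w(g)\le n\log\frac1{P(0)}\Bigl(1+k\log_2\frac1\rho\Bigr)+O(\log n).
\end{equation}

\emph{Equilibria.} Call a group, or the crowd, \emph{typical} if its empirical distribution function is uniformly within $\rho$ of $P$. By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart}, this fails with probability at most $2e^{-2\rho^2n}$.

A member of a non-seed group puts relative weight at least $1-\rho$ on the children of her group, divided equally among their members. So, in any equilibrium, if those members have average action at least $z$ and the group is typical, the group has average action at least $R(z)$. By \eqref{eq:wire}, a wire of typical groups always ends with an average of at least $x_{\min}-\delta$. It ends with at least $x_{\max}-\delta$ if its input is at least $\bar x-\delta$.

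Each seed has only negative thresholds with probability $P(0)^n$. So such a seed exists with probability at least $1-e^{-n}$. Take the first one, which plays $1$ in every equilibrium. Consider the $H+1$ wires on its path to the root and their $H$ siblings. They contain $O(n)$ groups, whose thresholds are independent of the seeds. With probability tending to one, these groups and the crowd are all typical.

On this event, each wire on the path ends with an average of at least $x_{\max}-\delta$. This is clear for the leaf wire. Inductively, each later wire has input at least
\[
\tfrac12(x_{\max}-\delta)+\tfrac12(x_{\min}-\delta)=\bar x-\delta.
\]
The crowd therefore has average action at least $R(x_{\max}-\delta)\ge x_{\max}-\eta/2$. It makes up a fraction $n/(n+1)$ of the population. \qed

\subsection{Proof of Corollary \ref{cor:iff}}

Assume (1). By \eqref{eq:each}, \eqref{eq:actions}, and the absence of an atom at $x^*$, an equilibrium $a$ between $a^L$ and $a^U$ satisfies $\E\frac1N\sum_i|a_i-a_i^0|\to0$ as $d\to0$, uniformly over the networks in (2). Since $N\ge1/d$, the law of large numbers for $a^0$ gives (2).

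Suppose that (1) fails, so that $d\log\omega(d)\ge c_0>0$ along a sequence $d\to0$. Take $P$ from Example \ref{ex:counter} and $\kappa\in(0,1)$. Let $P_\kappa$ be a continuous distribution function that is constant on $[0,1-\kappa]$ and satisfies
\[
P_\kappa(1-\kappa+\kappa z)=1-\kappa+\kappa P(z),\qquad z\in[0,1].
\]
Its function $\Phi$ increases on $[0,1-\kappa]$. On $[1-\kappa,1]$ it is, up to an additive constant, a rescaled copy of the original one. So $x^*=x_{\min}=1-.9\kappa$ is strictly RU-dominant, and $x_{\max}=1-.1\kappa$.

In the preceding proof we can take
\[
\eta=\kappa/10,\qquad\delta=\kappa/100,\qquad\rho=\kappa/200,\qquad k=2.
\]
Indeed, in the coordinate $z$, the map $R$ sends $.49$ to at least $.695$, sends $.695$ to at least $.895$, and is never below $.095$. The coefficient of $n$ in \eqref{eq:wbound} is then $O(\kappa\log(2/\kappa))$, which is below $c_0/2$ for small $\kappa$.

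Take $n=\lceil1/d\rceil$ along the sequence. Eventually $d(g^n)\le d$ and $w(g^n)\le\omega(d)$. Yet, with probability tending to one, all equilibria have unweighted average at least $x^*+.7\kappa$. So (2) fails. \qed

\section{Proof of Theorem \ref{thm:symmetric}}

We use the following consequence of the shifting method of \citet{frankl}, and recall the argument.

\begin{lem}\label{lem:frankl}
Let $t\ge1$, and let $\mathcal F$ be a family of subsets of $\{1,\dots,N\}$ with $|A\cap A'|\ge t$ for all $A,A'\in\mathcal F$. If a random set contains each element independently with probability $p<\frac12$, it belongs to $\mathcal F$ with probability at most $(p/(1-p))^t$.
\end{lem}

\begin{proof}
The standard shifts preserve the intersection property and the number of sets of each size. So we may assume that $\mathcal F$ is closed under replacing an element of a set by a smaller non-element.

Associate with $A=\{f_1<f_2<\cdots\}\in\mathcal F$ the walk whose $j$th step is $+1$ if $j\in A$ and $-1$ otherwise. Suppose that it never reaches $t$. Then at least $l+1$ non-elements precede $f_{t+l}$, for each $l\ge0$ for which $f_{t+l}$ exists. Replacing each $f_{t+l}$ by the $(l+1)$th non-element gives a member of $\mathcal F$ that meets $A$ in $t-1$ points, a contradiction. So the walk reaches $t$. For the random set, this has probability at most $(p/(1-p))^t$.
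\end{proof}

\emph{The RU-dominant outcome.} For $x<\frac12$, condition \eqref{eq:sym} gives
\[
\Phi(1-x)-\Phi(x)=\frac12\int_x^{1-x}\bigl(P(t)+P(1-t)-1\bigr)dt<0.
\]
Hence every maximizer of $\Phi$ lies in $[0,\frac12]$. By Lemma \ref{lem:phi}, it is the unique fixed point there. In particular $x^*=x_{\min}$, and Corollary \ref{cor:upper} bounds deviations below $x^*$.

\emph{Coupling.} By compactness, there are $\eps\in(0,1)$ and $p\in(0,\frac12)$ such that
\begin{equation}\label{eq:margin}
P(x)+P(x')<2p\quad\text{whenever }x,x'\in[0,1]\text{ and }x+x'\le1+\eps.
\end{equation}
Let $V_j$ be i.i.d.\ uniform on $(0,1)$. Independently, let $A$ contain each agent independently with probability $p$. Put
\[
U_j=\begin{cases}pV_j,&j\in A,\\1-(1-p)V_j,&j\notin A.\end{cases}
\]
The $U_j$ are i.i.d.\ uniform. We may therefore take $\tau_j$ to be the $U_j$-quantile of $P$, so that $\tau_j\le x$ if and only if $U_j\le P(x)$.

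Fix $V$, and consider two sets $A,A'$ with $|A\cap A'|\le\eps/d(g)$. For $j\notin A\cap A'$, we have $U_j+U_j'\ge2p$. In both games, iterate the map $a\mapsto(\one\{\tau_j<\beta_j^a\})_j$ from the zero profile. The iterates increase to the smallest equilibria.

We claim that, at each stage, $a_j+a_j'\le1$ for all $j\notin A\cap A'$. If this holds at one stage, then for every agent $j$,
\[
\beta_j^a+\beta_j^{a'}\le1+d(g)|A\cap A'|\le1+\eps.
\]
If $j$ plays $1$ in both games at the next stage, then \eqref{eq:margin} gives $U_j+U_j'\le P(\beta_j^a)+P(\beta_j^{a'})<2p$. Hence $j\in A\cap A'$, which proves the claim.

\emph{Conclusion.} Put $z=\frac12(1+\eps)$. Given $V$ and $i$, let $\mathcal F$ consist of the sets $A$ for which the smallest equilibrium has $\beta_i^a>z$. By the claim, any two members of $\mathcal F$, distinct or not, share more than $\eps/d(g)$ elements. Lemma \ref{lem:frankl}, averaged over $V$, gives
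\[
\Prob(\beta_i^a>z)\le\Bigl(\frac p{1-p}\Bigr)^{\eps/d(g)}\quad\text{for each }i.
\]
Finally, $P(z)<p<\frac12$ by \eqref{eq:margin}, and $P$ has no fixed point in $(x^*,\frac12]$. So $P(t)<t$ on $(x^*,z]$. We may assume $x^*+\eta<z$. Lemma \ref{lem:descent}, with $y=x^*+\eta$ and the maximum norm, completes the proof. \qed

\end{document}
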